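\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rosenthal's theorem for Wiener chaos]
{Rosenthal's theorem for Wiener chaos \\ in noncommutative $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for subspaces $X$ of a von Neumann algebra predual. Either $X$ contains the trace classes $S_1^n$ uniformly, or there is $p>1$ such that every $X$-valued Gaussian polynomial is carried into noncommutative $L_p$ by a deterministic two-sided change of density. One exponent serves for all degrees, and the constants are exponential in the degree. It follows that the trace class is the only obstruction to the triangular contraction property among subspaces of preduals. We obtain the corresponding dichotomy in $L_q$ for $1<q<2$, and we identify the critical exponent in all cases.
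\end{abstract}

\maketitle

\section*{Introduction}

Subspaces of noncommutative $L_q$ spaces have mostly been studied through the sequence spaces they contain. We refer to \cite{HRS,PX,RX} and, for recent work, to \cite{GH,Hu}. For $q<2$ the central result of this kind is due to Rosenthal \cite{Ros} in the commutative case and to Junge and Parcet \cite{JP} in general. Throughout, $N$ is a von Neumann algebra and a \emph{density} is a positive $d\in L_1(N)$ with $\tr(d)=1$.

\begin{mainthm}[Rosenthal, Junge--Parcet]\label{A}
Let $1\le q<2$ and let $X\subset L_q(N)$ be a subspace without copies of $\ell_q$. Then there are $p>q$, a density $d$ and a bounded map $u:X\to L_p(N)$ with
\[ x=d^{\frac1q-\frac1p}u(x)+u(x)d^{\frac1q-\frac1p}. \]
\end{mainthm}

Noncommutative $L_q$ spaces have a second family of canonical subspaces, the Schatten classes $S_q^n$. They account for the best known differences from the commutative theory. The trace class fails Pisier's property $(\alpha)$ \cite{P}, the analytic UMD property \cite{HP1} and the triangular contraction property of Kalton and Weis \cite{KW}, all of which hold in $L_1[0,1]$. This raises the question of a Rosenthal theorem with $S_q^n$ in the place of $\ell_q$.

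We say that $X$ \emph{contains $S_q^n$ uniformly} if these spaces embed into $X$ with distortion bounded independently of $n$. The subspaces for which this fails form a much larger class than the one in Theorem \ref{A}. It includes commutative $L_q$ and the sums $\ell_q(S_r)$ with $q<r\le2$ (see \cite{J1}). It also includes the spaces with an unconditional basis from \cite{HRS,GH}, which do not embed into commutative $L_q$. Such spaces typically contain $\ell_q$, so they cannot be embedded into $L_p$ for $q<p\le 2$. We show that the change of density survives nevertheless, on every Wiener chaos.

An $X$-valued \emph{Gaussian polynomial} is a polynomial in finitely many independent real standard Gaussian variables, with coefficients in $X$. For a random variable $\xi$ with values in $L_s(N)$ we write $\|\xi\|_s=(\E\|\xi\|_{L_s(N)}^s)^{1/s}$. Recall that $X$ has the triangular contraction property, or property $(\Delta)$, if
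\[ \E\Big\|\sum_{i\le j}\eps_i\eps_j'x_{ij}\Big\|\le C\,\E\Big\|\sum_{i,j}\eps_i\eps_j'x_{ij}\Big\| \]
for all finite arrays in $X$, where $\eps_i,\eps_j'$ are independent signs.

\begin{mainthm}\label{B}
For a subspace $X$ of $L_1(N)$ the following are equivalent.
\begin{itemize}
\item[i)] $X$ does not contain $S_1^n$ uniformly.
\item[ii)] There are $1<p<2$ and $C$ with the following property. For every $k\ge1$ and every $X$-valued Gaussian polynomial $\xi$ of degree at most $k$, there are a density $d$ and an $L_p(N)$-valued random variable $\eta$ such that
\[ \xi=d^{1-\frac1p}\eta+\eta\,d^{1-\frac1p}\qquad\mbox{and}\qquad\|\eta\|_p\le C^k\|\xi\|_1 . \]
\item[iii)] $X$ has property $(\Delta)$.
\end{itemize}
\end{mainthm}

The density depends on $\xi$, but it is not random. In degree one, the factorization in ii) holds with $p=2$ for every $X$. This is a form of the noncommutative Khintchine inequality \cite{LPP,HM}. For $X=S_1$ it fails in degree two for every $p>1$. Theorem \ref{B} says that this is the only way it can fail, in any degree.

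The exponent can be identified. A \emph{bilinear chaos} is a finite sum $\xi=\sum_{ij}g_ig_j'x_{ij}$, where $g_i,g_j'$ are independent standard Gaussian variables. We say that $X$ has \emph{bilinear type} $r\in[1,2]$ with constant $K\ge1$ if
\[ \E\|\xi_1+\cdots+\xi_m\|\le K m^{\frac1r}\,\E\|\xi\| \]
for all $m$ and every bilinear chaos $\xi$ in $X$, the $\xi_l$ being independent copies of $\xi$. Let $r(X)$ be the supremum of these $r$.

\begin{mainthm}\label{C}
Let $1\le q<2$ and let $X$ be a subspace of $L_q(N)$.
\begin{itemize}
\item[a)] $r(X)>q$ if and only if $X$ does not contain $S_q^n$ uniformly.
\item[b)] For $q<p<r(X)$ there is a constant $C$ such that every $X$-valued Gaussian polynomial $\xi$ of degree at most $k$, $k\ge1$, can be written with a density $d$ as
\[ \xi=d^{\frac1q-\frac1p}\eta+\eta\,d^{\frac1q-\frac1p},\qquad\|\eta\|_p\le C^k\|\xi\|_q . \]
\item[c)] For $r(X)<p\le2$, the conclusion of \emph{b)} fails already for $k=2$.
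\end{itemize}
\end{mainthm}

The main new point is the passage from degree two to degree $k$ with no loss in the exponent. By Haagerup and Pisier \cite{HP2}, the norm of a decoupled chaos of order $k$ in $L_1(N)$ is governed by $2^k$ matrix norms. There is one for each way of dividing the $k$ indices into row and column indices. Our hypothesis sees only two indices at a time.

To bridge this gap we cut a test function into pieces by iterated spectral projections, in the spirit of Cuculescu \cite{Cu}. On each piece, the smallness of the left support is shared among the $k$ variables according to a weight $\lambda$, and that of the right support according to a weight $\mu$. We then choose a transport plan from $\lambda$ to $\mu$, and apply the bilinear hypothesis to each pair of variables with the multiplicity that the plan prescribes. This controls all $2^k$ norms at once. The model for the decomposition is Edmonds' greedy algorithm for submodular functions \cite{Ed}.

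The other two steps adapt known arguments. The Schatten classes are found by the submultiplicativity scheme of Maurey and Pisier \cite{MP}. The density is produced by the interpolation theorem of \cite{JP}, on which our results therefore depend.

\begin{maincor}\label{D}
Let $X$ be a closed subspace of $L_1(N)$ which does not contain $S_1^n$ uniformly. Then every sectorial operator on $X$ with a bounded $H^\infty$-calculus is $R$-sectorial, with the same angle. If $X\subset S_1$ is spanned by a set of matrix units, then triangular truncation is bounded on $X$, uniformly over all permutations of the rows and of the columns.
\end{maincor}

Section 1 contains a change of density theorem for an arbitrary random vector. Section 2 treats chaos of higher order. Theorems \ref{B} and \ref{C} and Corollary \ref{D} are proved in Section 3, which ends with the questions that we have not been able to settle. We use Haagerup's $L_p$ spaces, for which see \cite{PX}. Banach spaces are complex, and $s'$ is the exponent conjugate to $s$.

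\numberwithin{equation}{section}

\section{A change of density for random vectors}

Fix $1\le q<2$ and put $\sigma=\frac1q-\frac12$. Given a probability space $\Omega$, let $M=L_\infty(\Omega)\bar\otimes N$, so that $L_s(M)=L_s(\Omega;L_s(N))$ for $s<\infty$. We denote integration over $\Omega$ by $E$, and put $\Tr=\tr\circ E$. For $\xi\in L_q(M)$ let
\[ \Sigma_m\xi=\sum_{l=1}^m\eps_l\xi_l, \]
where the $\xi_l$ are independent copies of $\xi$ and the $\eps_l$ are independent signs. Since $L_s(N)$ has type $s$ with constant one for $1\le s\le2$, we have
\begin{equation}\label{type}
\Big\|\sum_l a_l\eps_l\xi_l\Big\|_s\le\|a\|_{\ell_s}\|\xi\|_s\qquad(\xi\in L_s(M)).
\end{equation}
The goal of this section is the following result.

\begin{theorem}\label{density}
Let $q<p<r\le2$ and let $\xi\in L_q(M)$ satisfy $\|\Sigma_m\xi\|_q\le Km^{1/r}$ for all $m$. Then there are a density $d\in L_1(N)$ and $\eta\in L_p(M)$ such that
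\[ \xi=d^{\frac1q-\frac1p}\eta+\eta\,d^{\frac1q-\frac1p}\qquad\mbox{and}\qquad\|\eta\|_p\le c(p,q,r)K . \]
\end{theorem}

Conversely, for any $q<p\le 2$, such a formula together with H\"older's inequality and \eqref{type} gives
\begin{equation}\label{converse}
\|\Sigma_m\xi\|_q\le2m^{\frac1p}\|\eta\|_p .
\end{equation}

We first express $\|\Sigma_m\xi\|_q$ by duality. For $t>0$ let
\[ B_t=\big\{z\in L_{q'}(M):\ \|z\|_{q'}\le1,\ \|E(z^*z)\|_{q'/2}\le t,\ \|E(zz^*)\|_{q'/2}\le t\big\}, \]
\[ \kappa(\xi,t)=\sup_{z\in B_t}|\Tr(z\xi)| . \]
The set $B_t$ is absolutely convex and closed under adjoints. It is also closed under left and right multiplication by contractions of $N$. Let $\mathcal H$ be the positive part of the unit ball of $L_{1/(2\sigma)}(N)$, and note that $1/(2\sigma)$ is conjugate to $q'/2$. For $h\in\mathcal H$ put
\[ \|z\|_h^2=\|h^{\frac12}z\|_2^2+\|zh^{\frac12}\|_2^2=\tr\big(hE(zz^*+z^*z)\big). \]

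\begin{lemma}\label{sep}
Given $\xi\in L_q(M)$ and $t>0$, there is $h\in\mathcal H$ such that
\[ |\Tr(z\xi)|\le2\kappa(\xi,t)\big(\|z\|_{q'}+t^{-\frac12}\|z\|_h\big)\qquad(z\in L_{q'}(M)). \]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $f\in L_q(M)$ for which some $h\in\mathcal H$ satisfies $|\Tr(zf)|\le\|z\|_{q'}+t^{-1/2}\|z\|_h$ for all $z$. It is absolutely convex, because $\|z\|_h$ is concave in $h$. It contains the unit ball of $L_q(M)$. It also contains $t^{-1/2}uh^{1/2}$ and $t^{-1/2}h^{1/2}u$ whenever $h\in\mathcal H$ and $\|u\|_2\le1$. Hence the polar of $\mathcal C$ lies in $B_t$, and the bipolar theorem gives $\xi\in\kappa(\xi,t)\overline{\mathcal C}$. Since $\mathcal C$ contains the unit ball, $\overline{\mathcal C}\subset\mathcal C+\mathcal C=2\mathcal C$.
\end{proof}

The next lemma is a version of the noncommutative Rosenthal inequalities of Junge and Xu \cite{JX} for $q>1$, and of Junge \cite{J2} for $q=1$. We include a proof, which uses a Riesz product of unitaries in the latter case.

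\begin{lemma}\label{ros}
Let $\xi\in L_q(M)$ and $\kappa=\kappa(\xi,m^{-2\sigma})$. Then
\[ \|\Sigma_m\xi\|_q\le6\,m^{\frac1q}\kappa\qquad\mbox{and}\qquad\Big\|\sum_{l=1}^m a_l\eps_l\xi_l\Big\|_q\ge c_q\|a\|_{\ell_q}\,\kappa \]
for all $a\in\mathbb R_+^m$, where $c_q>0$ depends only on $q$.
\end{lemma}

\begin{proof}
Lemma \ref{sep} and the Hahn--Banach theorem give $\xi=f+uh^{1/2}+h^{1/2}v$ with $\|f\|_q\le2\kappa$ and $\|u\|_2,\|v\|_2\le2\kappa m^\sigma$. For $q=1$ the functional $f$ is normal because the other three terms are. By \eqref{type} and H\"older's inequality,
\[ \|\Sigma_m\xi\|_q\le2\kappa m^{\frac1q}+4\kappa m^{\sigma+\frac12}=6m^{\frac1q}\kappa . \]

For the lower estimate, suppose first that $q>1$. Let $z\in B_{m^{-2\sigma}}$ and choose $b\in\mathbb R_+^m$ with $\|b\|_{\ell_{q'}}=1$ and $\sum a_lb_l=\|a\|_{\ell_q}$. Put $Z=\sum_lb_l\eps_lz(\omega_l)$, a sum of martingale differences. The Burkholder inequality of \cite[Theorem 5.1]{JX} bounds $\|Z\|_{q'}$ by a constant times the maximum of the diagonal term and the two conditional square functions. Thus
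\[ \|Z\|_{q'}\le C_q\max\big\{\|b\|_{\ell_{q'}},\ \|b\|_{\ell_2}m^{-\sigma}\big\}\le C_q . \]
The pairing of $Z$ with $\sum a_l\eps_l\xi(\omega_l)$ equals $\|a\|_{\ell_q}\Tr(z\xi)$, and the estimate follows.

Now let $q=1$. By convexity and permutation invariance it suffices to treat $a=(1,\dots,1)$. Write $B=B_{1/m}$ and choose a self-adjoint $z\in B$ with $|\Tr(z\xi)|\ge\kappa/3$. With $\delta=\frac12$, define
\[ U=e^{i\delta\eps_1z(\omega_1)}\cdots e^{i\delta\eps_mz(\omega_m)},\qquad y=E\cos(\delta z)\in N . \]
Then $U$ is unitary and $1-\delta^2/(2m)\le y\le1$. By independence,
\[ \E\tr\big(U\,\Sigma_m\xi\big)=i\sum_{l=1}^m\Tr\big(y^{l-1}\sin(\delta z)y^{m-l}\xi\big). \]
We have $\sin(\delta z)\in\delta B$ and $\sin(\delta z)-\delta z\in\frac16\delta^3B$. Moreover $\|1-y^{l-1}\|+\|1-y^{m-l}\|\le\delta^2/2$. It follows that
\[ y^{l-1}\sin(\delta z)y^{m-l}-\delta z\in\tfrac23\delta^3B . \]
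Therefore $\|\Sigma_m\xi\|_1\ge m\kappa\big(\frac13\delta-\frac23\delta^3\big)=m\kappa/12$.
\end{proof}

We shall use the following case of \cite[Theorem 1.1 and Remark 1.3]{JP}.

\begin{theorem}[Junge--Parcet]\label{interp}
Let $D$ be the density of a normal faithful state on a von Neumann algebra $M$. For $2\le s<u\le\infty$, let $\Delta_{u,s}$ be the completion of $L_u(M)$ in the norm
\[ \max\big\{\|D^{\frac1s-\frac1u}z\|_s,\ \|zD^{\frac1s-\frac1u}\|_s\big\}. \]
If $0<\alpha<1$ and $\frac1s=\frac{1-\alpha}u+\frac\alpha2$, then $[L_u(M),\Delta_{u,2}]_\alpha=\Delta_{u,s}$ and
\[ \|z\|_{\Delta_{u,s}}\le c\,\big\|D^{\frac1s-\frac1u}z+zD^{\frac1s-\frac1u}\big\|_s . \]
The constants depend only on $u$ and $s$.
\end{theorem}

The last inequality holds because the projection constructed in \cite{JP} vanishes on pairs of the form $(y,-y)$.

\begin{proof}[\bf Proof of Theorem \ref{density}.]
The values of $\xi$ lie in a $\sigma$-finite corner of $N$, so we may assume that there is $h_{-1}\in\mathcal H$ with full support. Put $\gamma=\frac1q-\frac1r$, so that $0<\gamma\le\sigma$. Lemma \ref{ros} gives $\kappa(\xi,m^{-2\sigma})\le CKm^{-\gamma}$. Taking $m=2^j$ in Lemma \ref{sep}, we find $h_j\in\mathcal H$ for $j\ge0$ with
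\[ |\Tr(z\xi)|\le CK2^{-j\gamma}\big(\|z\|_{q'}+2^{j\sigma}\|z\|_{h_j}\big). \]
Let $\alpha_0=(\frac1q-\frac1p)/\sigma$. Since $p<r$, there is $\beta>0$ such that $\alpha=\gamma/(\sigma+\beta)$ satisfies $\alpha_0<\alpha<1$. Let $h$ be the multiple of $h_{-1}+\sum_{j\ge0}4^{-\beta j}h_j$ with norm one. Then $\|z\|_{h_j}\le C2^{\beta j}\|z\|_h$. As $\|z\|_h\le\sqrt2\|z\|_{q'}$, we can choose $j\ge0$ with $2^{j(\sigma+\beta)}$ comparable to $\|z\|_{q'}/\|z\|_h$. This yields
\begin{equation}\label{mult}
|\Tr(z\xi)|\le CK\|z\|_{q'}^{1-\alpha}\|z\|_h^\alpha .
\end{equation}

We conclude as in \cite[Section 2]{JP}. The element $d=h^{1/(2\sigma)}$ is a density with full support, and we take $D=1\otimes d$ and $u=q'$ in Theorem \ref{interp}. Then $\|\cdot\|_h$ is equivalent to the norm of $\Delta_{q',2}$. By \eqref{mult}, the functional $z\mapsto\Tr(z\xi)$ is bounded for the norm of the real interpolation space $(L_{q'}(M),\Delta_{q',2})_{\alpha,1}$. Since $L_{q'}(M)\subset\Delta_{q',2}$ and $\alpha_0<\alpha$, this space contains
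\[ [L_{q'}(M),\Delta_{q',2}]_{\alpha_0}=\Delta_{q',p'}, \]
see \cite{BL}. Theorem \ref{interp} now gives
\[ |\Tr(z\xi)|\le CK\big\|d^{\frac1q-\frac1p}z+zd^{\frac1q-\frac1p}\big\|_{p'} . \]
The Hahn--Banach theorem provides $\eta\in L_p(M)$ with $\|\eta\|_p\le CK$ and $\Tr(z\xi)=\Tr\big((d^{\frac1q-\frac1p}z+zd^{\frac1q-\frac1p})\eta\big)$ for all $z$. This is the required formula.
\end{proof}

\section{Chaos of higher order in noncommutative $L_1$}

In this section $q=1$. We fix a subspace $X\subset L_1(N)$ of bilinear type $r>1$ with constant $K$, and prove the following.

\begin{theorem}\label{higher}
Let $1<s<r$. There is $C=C(K,r,s)$ such that every $X$-valued Gaussian polynomial $\xi$ of degree at most $k$, $k\ge1$, satisfies
\[ \big(\E\|\Sigma_m\xi\|_X^2\big)^{\frac12}\le C^km^{\frac1s}\,\E\|\xi\|_X\qquad(m\ge1). \]
\end{theorem}

We begin with decoupled chaos. Let $J_1,\dots,J_k$ be finite sets, and let $g^a=(g^a_j)_{j\in J_a}$ for $1\le a\le k$ be independent standard Gaussian vectors. To an array $x=(x_i)$ in $L_1(N)$, indexed by $i\in J_1\times\cdots\times J_k$, we associate
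\[ \xi_x=\sum_ig^1_{i_1}\cdots g^k_{i_k}\,x_i . \]
For an array $w=(w_i)$ in $N$ put $\langle w,x\rangle=\sum_i\tr(w_ix_i)$. Given $I\subset[k]=\{1,\dots,k\}$, let $\|w\|_I$ be the operator norm of $w$ as a block matrix with row index $(i_a)_{a\in I}$ and column index $(i_a)_{a\notin I}$.

\begin{lemma}[Haagerup--Pisier \cite{HP2}]\label{HP}
There is an absolute constant $c_0$ such that
\[ |\langle w,x\rangle|\le c_0^k\,\|\xi_x\|_1\max_{I\subset[k]}\|w\|_I . \]
\end{lemma}

\begin{proof}
We recall the argument. Let $(u_j)$ be the canonical generators of a free group factor. For $y_j$ in any predual, $\|\sum u_j\otimes y_j\|_1$ is bounded by each of the two square functions of $(y_j)$. The Khintchine inequality \cite{LPP,HM} therefore gives $\|\sum u_j\otimes y_j\|_1\le c\,\E\|\sum g_jy_j\|_1$. Applied to one variable at a time, this shows that
\[ \Big\|\sum_iu_{i_1}\otimes\cdots\otimes u_{i_k}\otimes x_i\Big\|_1\le c^k\|\xi_x\|_1 . \]
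On the other hand, $\|\sum u_j^*\otimes v_j\|$ is at most twice the larger of the row and column norms of $(v_j)$, by \cite[Proposition 1.1]{HP2}. Iteration gives
\[ \Big\|\sum_iu_{i_1}^*\otimes\cdots\otimes u_{i_k}^*\otimes w_i\Big\|\le2^k\max_I\|w\|_I . \]
The pairing of these two elements is $\langle w,x\rangle$.
\end{proof}

For $L\ge0$ let $W_k(L)$ be the set of $\lambda\in\{0,1,2,\dots\}^k$ with $\sum_a\lambda_a=L$. We write $\lambda(I)=\sum_{a\in I}\lambda_a$. The next lemma is the only place where the bilinear type is used.

\begin{lemma}\label{transport}
Let $\lambda,\mu\in W_k(L)$, and let $w$ be an array in $N$ such that
\[ \|w\|_I^2\le2^{-\lambda(I^c)-\mu(I)}\qquad\mbox{for all }I\subset[k]. \]
Then every array $x$ in $X$ satisfies $|\langle w,x\rangle|\le(c_0K^2)^k\,2^{-L/r'}\|\xi_x\|_1$.
\end{lemma}

\begin{proof}
Given $a,b\in[k]$ and an integer $m$, we define an operation on arrays. If $a\ne b$, we replace $J_a$ and $J_b$ by $J_a\times[m]$ and $J_b\times[m]$. The new entry is $\delta_{ll'}x_i$, where $l,l'$ are the two added indices. If $a=b$, we replace $J_a$ by $J_a\times[m]$, and the new entry is $x_i$ for every value of the added index. Applying this operation to both $w$ and $x$ has three effects.
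\begin{itemize}
\item The pairing $\langle w,x\rangle$ is multiplied by $m$.
\item The norm $\|w\|_I$ is unchanged if exactly one of $a,b$ lies in $I$ and $a\neq b$, since we tensor with an identity matrix. Otherwise we tensor with a row or a column of length $\sqrt m$, and $\|w\|_I$ is multiplied by $\sqrt m$.
\item The norm $\|\xi_x\|_1$ is multiplied by at most $Km^{1/r}$. Indeed, let $a\ne b$ and fix the Gaussian vectors other than $g^a,g^b$. Then $\xi_x$ is a bilinear chaos in $X$, and the new chaos is a sum of $m$ independent copies of it. If $a=b$, the factor is $\sqrt m\le m^{1/r}$.
\end{itemize}

Choose nonnegative integers $\pi_{ab}$ with
\[ \sum_b\pi_{ab}=\lambda_a,\qquad\sum_a\pi_{ab}=\mu_b, \]
at most $2k$ of which are nonzero. To do so, divide $\{1,\dots,L\}$ into consecutive intervals of lengths $\lambda_a$, and again into consecutive intervals of lengths $\mu_b$. Then let $\pi_{ab}$ be the sizes of the intersections.

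Apply the operation successively to each pair $(a,b)$ with $\pi_{ab}\ne0$, taking $m=2^{\pi_{ab}}$. The resulting arrays $\tilde w,\tilde x$ satisfy
\[ \langle\tilde w,\tilde x\rangle=2^L\langle w,x\rangle,\qquad\|\xi_{\tilde x}\|_1\le K^{2k}2^{L/r}\|\xi_x\|_1 . \]
Since $\sum_{a,b\in I^c}\pi_{ab}\le\lambda(I^c)$ and $\sum_{a,b\in I}\pi_{ab}\le\mu(I)$, we also have
\[ \|\tilde w\|_I^2\le2^{\lambda(I^c)+\mu(I)}\|w\|_I^2\le1 \]
for every $I$. It remains to apply Lemma \ref{HP} to $\tilde w$ and $\tilde x$.
\end{proof}

Our next task is to produce arrays as in Lemma \ref{transport} from arbitrary test functions. Let $\Omega=\Omega_1\times\cdots\times\Omega_k$ be a product of probability spaces, and $M=L_\infty(\Omega)\bar\otimes N$. Let $E_I$ denote integration over the variables in $I$, so that $E=E_{[k]}$.

\begin{lemma}\label{cut}
Let $A\ge1$ and let $e\in M$ be a projection with $Ee\le A2^{-L}$. There are contractions $P_\lambda\in M$, indexed by $\lambda\in W_k(L)$, such that
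\[ \sum_\lambda P_\lambda=1\qquad\mbox{and}\qquad E_I(P_\lambda eP_\lambda^*)\le2^{k-1}A\,2^{-\lambda(I)}\quad\mbox{for all }I\subset[k]. \]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ take $P_L=1$. For $k>1$ put $y=E_{\{1\}}e$ and
\[ f_j=1_{(2^{-j-1},2^{-j}]}(y)\quad(0\le j<L),\qquad f_L=1_{[0,2^{-L}]}(y). \]
These projections do not depend on the first variable, and their sum is $1$. We have
\begin{equation}\label{two}
f_jef_j\le f_j\qquad\mbox{and}\qquad E_{\{1\}}(f_jef_j)=f_jyf_j\le2^{-j}f_j .
\end{equation}
Moreover $Ef_j\le2A\,2^{-(L-j)}$. This follows from $f_j\le2^{j+1}y$ when $j<L$, and it is trivial when $j=L$.

Apply the induction hypothesis to $f_j$ in the variables $2,\dots,k$, with $2A$ and $L-j$ in place of $A$ and $L$. It gives contractions $P_{j,\nu}'$, $\nu\in W_{k-1}(L-j)$, which do not depend on the first variable. They add up to $1$ and satisfy
\[ E_{I'}\big(P_{j,\nu}'f_jP_{j,\nu}'^{\,*}\big)\le2^{k-1}A\,2^{-\nu(I')}\qquad(I'\subset\{2,\dots,k\}). \]
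For $\lambda=(j,\nu)$ put $P_\lambda=P_{j,\nu}'f_j$. Then $\sum_\lambda P_\lambda=\sum_jf_j=1$. The required estimate follows from the last display with $I'=I\setminus\{1\}$. We combine it with the first inequality in \eqref{two} if $1\notin I$, and with the second if $1\in I$.
\end{proof}

\begin{prop}\label{decay}
Let $0<\theta<1/r'$. There is $C=C(K,r,\theta)$ such that every array $x$ of order $k\ge1$ in $X$ satisfies
\[ \kappa(\xi_x,t)\le C^kt^\theta\|\xi_x\|_1\qquad(t>0). \]
\end{prop}

\begin{proof}
Let $\Omega_a$ be the probability space of $g^a$, and normalize $\|\xi_x\|_1=1$. We first show that
\begin{equation}\label{proj}
|\Tr(ezf\xi_x)|\le C^kt^\theta\|z\|
\end{equation}
whenever $z\in M$ and $e,f\in M$ are projections with $Ee\le t$ and $Ef\le t$. This is trivial for $t\ge1$. After changing $C$, we may assume that $t=2^{-L}$ with $L\ge0$ an integer, and that $\|z\|\le1$.

Let $(P_\lambda)$ and $(Q_\mu)$ be given by Lemma \ref{cut} for $e$ and $f$, with $A=1$. Then
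\[ ezf=\sum_{\lambda,\mu\in W_k(L)}P_\lambda ezfQ_\mu^* . \]
Fix $\lambda,\mu$ and put $Z=P_\lambda ezfQ_\mu^*$. The array $w_i=E(g^1_{i_1}\cdots g^k_{i_k}Z)$ satisfies $\Tr(Z\xi_x)=\langle w,x\rangle$.

To estimate $\|w\|_I$, represent $N$ on a Hilbert space $H$. Write $i=(\alpha,\beta)$, where $\alpha$ collects the indices in $I$ and $\beta$ the others. Let $g_\alpha$ and $g_\beta$ be the corresponding products of Gaussian variables. Given families $(v_\alpha)$ and $(v_\beta')$ in $H$ with $\ell_2$-norm one, put
\[ V=\sum_\alpha g_\alpha v_\alpha,\qquad V'=\sum_\beta g_\beta v_\beta' . \]
These are unit vectors in $L_2(\Omega;H)$, and
\[ \Big|\sum_{\alpha,\beta}\langle w_{\alpha\beta}v_\beta',v_\alpha\rangle\Big|=|\langle ZV',V\rangle|\le\|eP_\lambda^*V\|\,\|fQ_\mu^*V'\| . \]
Since $V$ depends only on the variables in $I$, we have
\[ \|eP_\lambda^*V\|^2=\big\langle E_{I^c}(P_\lambda eP_\lambda^*)V,V\big\rangle\le2^k2^{-\lambda(I^c)} . \]
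In the same way, $\|fQ_\mu^*V'\|^2\le2^k2^{-\mu(I)}$. Thus $2^{-k}w$ satisfies the hypothesis of Lemma \ref{transport}, and
\[ |\Tr(Z\xi_x)|\le(2c_0K^2)^k2^{-L/r'} . \]

It remains to count the terms. For $0<\rho<1$ we have $\sum_L|W_k(L)|\rho^L=(1-\rho)^{-k}$. Taking $\rho=2^{-\delta}$ with $2\delta=1/r'-\theta$, we find
\[ |W_k(L)|^2\le(1-2^{-\delta})^{-2k}\,2^{L(1/r'-\theta)} . \]
Summation over $\lambda$ and $\mu$ proves \eqref{proj}.

Now let $z\in B_t$. For $j\ge0$ let $e_j$ and $f_j$ be the spectral projections of $|z^*|$ and $|z|$ for the interval $(2^{-j-1},2^{-j}]$. Then $z=\sum_je_jz_jf_j$ in norm, where $z_j=zf_j$ has norm at most $2^{-j}$. From $e_j\le4^{j+1}zz^*$ and $f_j\le4^{j+1}z^*z$ we get $Ee_j,Ef_j\le4^{j+1}t$. By \eqref{proj},
\[ |\Tr(z\xi_x)|\le C^k\sum_{j\ge0}2^{-j}(4^{j+1}t)^\theta . \]
The series converges because $\theta<1/r'\le\frac12$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{higher}.]
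Proposition \ref{decay} with $\theta=1/s'$ and $t=1/m$, together with Lemma \ref{ros}, gives
\begin{equation}\label{dec}
\|\Sigma_m\xi_x\|_1\le C^jm^{\frac1s}\|\xi_x\|_1
\end{equation}
for every array $x$ of order $j\ge1$ in $X$. The passage to general polynomials rests on three standard facts, valid in any Banach space; see \cite[Chapters 3 and 4]{dPG}.

First, let $\xi=\sum_{j\le k}\xi^{(j)}$ be the Wiener chaos decomposition. Then
\[ \|\xi^{(j)}\|_1\le3^k\|\xi\|_1 . \]
Indeed, by Mehler's formula the polynomial $\rho\mapsto\sum_j\rho^j\xi^{(j)}$ has norm at most $\|\xi\|_1$ on $[-1,1]$. By Bernstein's inequality its norm on the unit circle is at most $(1+\sqrt2)^k\|\xi\|_1$.

Second, let $\zeta=\sum_ix_i:\!g_{i_1}\cdots g_{i_j}\!:$ belong to the $j$-th chaos, with $x$ symmetric and $j\ge1$. Then
\begin{equation}\label{decouple}
j^{-j/2}\|\zeta\|_1\le\|\xi_x\|_1\le e^jj^{-j/2}\|\zeta\|_1 .
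\end{equation}
The left inequality follows by conditioning $\xi_x$ on $j^{-1/2}\sum_ag^a$. The right one follows from the polarization formula
\[ \xi_x=\frac{j^{j/2}}{j!}\,\E_\eps\,\eps_1\cdots\eps_j\,\zeta\Big(j^{-1/2}\sum_a\eps_ag^a\Big). \]

Third, hypercontractivity gives $(\E\|\zeta\|^2)^{1/2}\le3^j\,\E\|\zeta\|$ for such $\zeta$.

Fix $j\ge1$ and let $x$ be the symmetric array of $\xi^{(j)}$. For each choice of the signs, $\Sigma_m\xi^{(j)}$ belongs to the $j$-th chaos, and its decoupled version has the law of $\Sigma_m\xi_x$. Using \eqref{decouple} twice, together with \eqref{dec}, we obtain
\[ \big(\E\|\Sigma_m\xi^{(j)}\|^2\big)^{\frac12}\le(3eC)^jm^{\frac1s}\|\xi^{(j)}\|_1 . \]
For $j=0$ the left side equals $\sqrt m\,\|\xi^{(0)}\|$. Summing over $j\le k$ completes the proof.
\end{proof}

\section{Subspaces without Schatten classes}

We now relate bilinear type to the Schatten classes. All moments of a bilinear chaos are equivalent, so any of them may be used to define $r(X)$. In particular, \eqref{type} shows that $r(X)\ge q$ for $X\subset L_q(N)$.

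\begin{prop}\label{schatten}
Let $1\le q<2$ and $X\subset L_q(N)$. Then $r(X)=q$ if and only if $X$ contains $S_q^n$ uniformly.
\end{prop}

\begin{proof}
Consider $\xi=\sum_{i,j\le n}g_ig_j'e_{ij}$ in $S_q^n$. For fixed $m$, the law of large numbers shows that $n^{-1}\E\|\xi_1+\cdots+\xi_m\|\to m^{1/q}$ as $n\to\infty$. Hence $r(X)=q$ if $X$ contains $S_q^n$ uniformly.

Conversely, suppose that $r(X)=q$. In this part we use complex Gaussian variables. This changes the norm of a bilinear chaos by a factor of at most $2$, and so does not affect $r(X)$. Let
\[ t_m=\sup\big\{\|\xi_1+\cdots+\xi_m\|_q:\ \xi\mbox{ a bilinear chaos in }X,\ \|\xi\|_q=1\big\}. \]
This sequence is nondecreasing. It is submultiplicative, because a sum of independent bilinear chaoses is again a bilinear chaos. If $t_{m_0}<m_0^{1/q}$ for some $m_0$, then $t_m\le Cm^{1/r}$ for some $r>q$ and all $m$, contrary to our assumption. Thus $t_m\ge m^{1/q}$ for all $m$.

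Fix $n$, let $\nu$ be a large integer and put $m=n\nu$. Choose $\xi=\sum g_ig_j'x_{ij}$ with $\|\xi\|_q=1$ and $\|\Sigma_m\xi\|_q\ge\frac12m^{1/q}$. The first estimate in Lemma \ref{ros} gives $\kappa(\xi,m^{-2\sigma})\ge\frac1{12}$. Take independent copies $g^{(1)},\dots,g^{(m)}$ of $g$ and $g'^{(1)},\dots,g'^{(m)}$ of $g'$. For $A\in M_m$ define
\[ Y(A)=\sum_{s,t=1}^mA_{st}\sum_{i,j}g_i^{(s)}g_j'^{(t)}x_{ij},\qquad\tn A=\|Y(A)\|_q . \]
By rotation invariance of the Gaussian law, $\tn{UAV}=\tn A$ for all unitaries $U,V$. For diagonal $A$, the variable $Y(A)$ is a weighted sum of independent copies of $\xi$. Hence \eqref{type} and the second estimate in Lemma \ref{ros} give
\begin{equation}\label{ideal}
c\|A\|_{S_q}\le\tn A\le\|A\|_{S_q},\qquad c=c_q/12 .
\end{equation}

Define a random operator $T:S_q^n\to X$ by $TB=\nu^{-1/q}Y(1_\nu\otimes B)$, and let $\|B\|_{S_q}=1$. By \eqref{ideal}, $(\E\|TB\|^q)^{1/q}$ lies in $[c,1]$. Moreover, $\nu^{1/q}TB$ is a sum of $\nu$ independent bilinear chaoses, whose second moments are bounded by an absolute constant. The Efron--Stein inequality yields
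\[ \operatorname{Var}\|TB\|\le C\nu^{1-\frac2q}. \]
This tends to $0$ as $\nu\to\infty$, since $q<2$. Fix a finite $(c/16)$-net in the unit sphere of $S_q^n$. For large $\nu$, some realization of $T$ satisfies $c/2\le\|TB\|\le2$ on the whole net. It then satisfies $c/4\le\|TB\|\le4$ on the whole sphere. The distortion $16/c$ does not depend on $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}.]
Part a) is Proposition \ref{schatten}. For b), choose $p<s<r<r(X)$. If $q>1$, then $L_q(N)$ embeds isomorphically into the predual of some von Neumann algebra; see \cite{J1} for the finite case and \cite{JP2} in general. The hypothesis and the conclusion of Theorem \ref{higher} are isomorphic invariants of $X$. For every $1\le q<2$ we therefore have
\[ \|\Sigma_m\xi\|_q\le C^km^{\frac1s}\|\xi\|_q\qquad(m\ge1). \]
Theorem \ref{density}, applied in $L_q(N)$ with $s$ in place of $r$, gives the factorization. Finally, suppose that the conclusion of b) holds for $k=2$ and some $p\le2$. Then \eqref{converse} shows that $X$ has bilinear type $p$, so $p\le r(X)$. This proves c).
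\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}.]
The implication i) $\Rightarrow$ ii) is the case $q=1$ of Theorem \ref{C}.

Assume ii). Noncommutative $L_1$ and $L_p$ spaces have finite cotype, so we may replace the signs in property $(\Delta)$ by Gaussian variables in both. Let $\xi=\sum g_ig_j'x_{ij}$ with $x_{ij}\in X$, and let $d,\eta$ be as in ii). Put $u_{ij}=\E(g_ig_j'\eta)$. Since $d$ is not random,
\[ x_{ij}=d^{1-\frac1p}u_{ij}+u_{ij}d^{1-\frac1p}. \]
The space $L_p(N)$ is UMD \cite{PX}. Thus it is $K$-convex, and it has property $(\Delta)$ by \cite[Proposition 3.2]{KW}. Using $K$-convexity once in each Gaussian vector, we obtain
\[ \Big\|\sum_{i\le j}g_ig_j'x_{ij}\Big\|_1\le2\Big\|\sum_{i\le j}g_ig_j'u_{ij}\Big\|_p\le C_p\Big\|\sum_{i,j}g_ig_j'u_{ij}\Big\|_p\le C_p'\|\eta\|_p\le C_p'C^2\|\xi\|_1 . \]
This proves iii).

For iii) $\Rightarrow$ i), take $x_{ij}=e_{ij}$ in $S_1^n$. The full sum has norm $n$ for every choice of signs. Its triangular part has norm of order $n\log n$ \cite{KP}. So a space containing $S_1^n$ uniformly fails $(\Delta)$.
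\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{D}.]
By Theorem \ref{B}, $X$ has property $(\Delta)$. On spaces with this property, a sectorial operator with a bounded $H^\infty$-calculus is $R$-sectorial with the same angle, by \cite[Theorem 5.3]{KW}. For the second assertion, apply $(\Delta)$ to the array $(a_{ij}e_{ij})$ of a finitely supported matrix $a\in X$, with rows and columns listed in the given orders. The signs act as diagonal unitaries on the two sides of the matrix, so they do not change its trace norm.
\end{proof}

\begin{rem}
Every exponent occurs, even among spaces containing $\ell_q$. Indeed, $r(S_r)=r$ for $q<r\le2$, and summing $q$-th moments over the coordinates gives $r(\ell_q(S_r))=r$. The density in Theorem \ref{C} must depend on $\xi$ whenever $X$ contains $\ell_q$. Otherwise, constant polynomials would provide an embedding of $X$ into $L_p(N)$.
\end{rem}

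\begin{rem}
Two questions remain open here. First, we do not know when the factorization in Theorem \ref{C} holds at the endpoint $p=r(X)$. Second, the analytic UMD property implies $(\Delta)$ \cite{KW}, and we do not know whether it can be added to the list in Theorem \ref{B}. That property involves polynomials of unbounded degree with a uniform constant, whereas our constants grow exponentially with the degree.
\end{rem}

\vskip0.3cm

\noindent\textbf{2020 Mathematics Subject Classification:} Primary 46L52, Secondary 46B07, 46B09.

\noindent\textbf{Keywords:} Rosenthal's theorem, noncommutative $L_p$ spaces, Wiener chaos, Schatten classes.

\end{document}
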